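\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\def\Dp{{\sf D}_+}
\def\Dm{{\sf D}_-}
\def\vp{\varphi}
\def\ve{\varepsilon}

\begin{document}

\title{Laplacian growth with surface tension\\ and the exponent $3/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the size of a viscous fingering pattern in the 2D Laplacian growth
problem with surface tension $\sigma$, isotropic or not. For any smooth
solution with constant injection rate $Q$, the diameter at large times is at
most $CN^{2/5}(Q^4t^3/\sigma)^{1/5}$. The dimensionless number $N\geq 1$
measures back-and-forth motion of the interface and equals $1$ if the interface
never recedes. Nothing is assumed about the shape. The exponent $3/5$ is the
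one found by Almgren, Dai and Hakim for anisotropic fingers, and it is smaller
than Kesten's exponent $2/3$ for diffusion-limited aggregation. We also prove
two weaker bounds in which $N$ does not appear.
\end{abstract}

\tableofcontents

\section{Introduction}

Air injected into a Hele-Shaw cell filled with oil forms long branching
fingers \cite{ST}. The interface moves with the gradient of a harmonic
function, and the process is called Laplacian growth (LG). Without surface
tension it is integrable. The harmonic moments are conserved \cite{Rich} and
serve as times of the dispersionless Toda hierarchy \cite{MWZ}. Zabrodin
\cite{Z} found the corresponding tau-function for a channel and identified it
with a generating function of double Hurwitz numbers. However, the exact
solutions typically end in a cusp, as the trochoid of \cite{Z} does. The
observed patterns develop afterwards, when surface tension can no longer be
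neglected. The basic question about them is how their size grows with their
area.

For the stochastic version of LG, diffusion-limited aggregation, Kesten
\cite{Kesten} proved that a cluster of $t$ particles has diameter $O(t^{2/3})$.
This exponent has not been improved (see \cite{DJ} for the present state of
the subject). Carleson and Makarov \cite{CM} proved an analogue for a
deterministic flow with a cut-off in the conformal map. For the physical
problem with surface tension, the rigorous theory deals with short times,
nearly circular shapes and steady fingers (see, e.g., \cite{ES,CP,YT,XT}). We
know of no published growth bound for developed patterns.

There is, however, a precise prediction. Using asymptotic arguments and
simulations, Almgren, Dai and Hakim \cite{ADH} found that anisotropic surface
tension produces fingers of length $t^{3/5}$ at constant injection rate.
Experiments give the exponent $0.64\pm0.09$ \cite{IM}. The purpose of this
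paper is to prove that no pattern grows faster than $t^{3/5}$, unless its
interface moves back and forth to an unbounded extent. We now state the results
and describe the method.

\paragraph{The LG problem with surface tension.}
Let $\Gamma=\Gamma(t)$, $0\leq t<T$, be a smooth Jordan curve depending
smoothly on $t$. It separates the bounded air bubble $\Dm$ from the oil domain
$\Dp$. We denote by $n=e^{i\theta}$ the unit normal pointing into the oil, by
$l$ the counterclockwise arc length, and by $\kappa=d\theta/dl$ the curvature.
The surface energy per unit length is $\sigma\gamma(\theta)$, where $\sigma>0$
and $\gamma$ is a smooth periodic function with $\gamma>0$,
$\gamma+\gamma''>0$. The isotropic case is $\gamma=1$. The normal velocity $V$
is determined by
\beq\label{LG}
\left\{
\begin{array}{ll}
\Delta\vp=0 & \mbox{in }\Dp,\\[1mm]
\vp=\sigma(\gamma+\gamma'')\kappa,\qquad V=\p_n\vp & \mbox{on }\Gamma,\\[1mm]
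\vp=\frac{Q}{2\pi}\log|z|+O(1) & \mbox{as }z\to\infty,
\end{array}\right.
\eeq
where the injection rate $Q=Q(t)\geq0$ is continuous. We call such a family of
curves a smooth solution. Let $A(t)$, $L(t)$, $R(t)$ be the area, perimeter and
diameter of the bubble, so that $\dot A=Q$. The injection enters our estimates
through the length
\beq\label{W}
W(t)=L(0)+\sqrt{A(t)}+\frac1\sigma\int_0^tQ^2\,dt'.
\eeq

\paragraph{The growth exponent.}
An {\it invasion} is a pair $(B,I)$ of an open disk $B=B(z,r)$ and a time
interval $I=[t_1,t_2]$ such that $B\subset\Dp(t_1)$ and $t_2$ is the first
time after $t_1$ at which $\Gamma$ reaches the center $z$. Its swept area and
its occupied area are
$$
S(B,I)=\int_I\int_{\Gamma\cap B}|V|\,dl\,dt,\qquad
a(B,I)=\max_{t\in I}\ {\rm Area}\,(\Dm(t)\cap B).
$$
For $\ve>0$, let $N_\ve(t)\in[1,\infty]$ be the least $N\geq1$ such that
\beq\label{N}
S(B,I)\leq N\,a(B,I)+\ve r^2
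\eeq
for all invasions with $I\subset[0,t]$.

This number is invariant under rescaling of space and time. If $V\geq0$, as in
the problem without surface tension, then $S=a$ and $N_\ve=1$. Much recession
is compatible with a bounded $N_\ve$. For example, a fixed fraction of the
invaded area may be given back. A head of size $w$ may also cross the disk and
leave only a thin slit behind it, since $wr\leq w^2/(4\ve)+\ve r^2$. For
$N_\ve$ to be large, either some points must change phase many times, or air
that never occupies more than a small fraction of a disk must sweep a sizable
fraction of it.

\begin{theorem}\label{T1}
There are constants $\ve>0$ and $C$, depending only on $\gamma$, such that for
every smooth solution and every $t<T$, either $R(t)\leq2R(0)$ or
\beq\label{main}
R(t)^5\leq C\,N_\ve(t)^2\,\sigma t\,W(t)^2.
\eeq
\end{theorem}

For constant $Q>0$ and large $t$ we have $W\leq2Q^2t/\sigma$, and so
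\beq\label{main2}
R\leq C N_\ve^{2/5}\Bigl(\frac{Q^4}{\sigma}\Bigr)^{1/5}t^{3/5},\qquad
A\geq c\,N_\ve^{-2/3}\Bigl(\frac\sigma Q\Bigr)^{1/3}R^{5/3}.
\eeq
Thus, whenever $N_\ve=t^{o(1)}$, the dimension $D$ defined by $A\sim R^D$ is at
least $5/3$. For comparison, the measured fractal dimension of radial viscous
fingers is $1.70\pm0.02$ \cite{PS}. The theorem places no restriction on the
curvature, the number of fingers, or the width of necks and fjords.

\paragraph{Bounds without $N$.}
We have not been able to bound $N_\ve$ a priori. The following estimates hold
regardless of its size.

\begin{theorem}\label{T2}
There is a constant $C$, depending only on $\gamma$, with the following
properties.

{\rm (a)} Every smooth solution satisfies $L(t)\leq CW(t)$.

{\rm (b)} If $Q>0$ is constant and $T=\infty$, then
$\displaystyle\liminf_{t\to\infty}\,t^{-4/5}R(t)\leq C(Q^7/\sigma^3)^{1/5}$.
\end{theorem}

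By (a), the injection law $Q=Q_0(1+t)^{-1/3}$ keeps the isoperimetric ratio
$L^2/A$ bounded as long as the solution exists, however large $Q_0$ is. This
is the law used in \cite{LLFP} to control fingering in simulations and
experiments.

\paragraph{The method.}
Kesten's proof rests on Beurling's estimate for a harmonic function that
vanishes on the cluster, and the particle size supplies a smallest scale. Here
$\vp$ equals an unknown curvature on $\Gamma$, and no smallest scale is given.
In Section 2 we write the boundary condition as a balance of forces. In
Section 3 we deduce from it a Poincar\'e inequality on an arbitrary oil domain,
and then a form of Beurling's estimate for $\vp$ with the exact exponent $1/2$.
In Section 4 we follow a fast invasion through a sequence of shrinking disks.
If (\ref{main}) fails, the energy that reaches the last disk is too small to
create the interface found there. This last step is in the spirit of Griffith's
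criterion for cracks \cite{Griffith}.

\section{The balance of forces and of energy}

Replacing $t,\vp,Q$ by $\sigma t,\vp/\sigma,Q/\sigma$, we set $\sigma=1$ from
now on. The letters $C,c$ denote positive constants that depend only on
$\min\gamma$ and the $C^2$ norm of $\gamma$, so we may rotate the plane freely.
We write $|\Gamma\cap B|$ for length, $\|f\|_B$ for the norm in
$L^2(B\cap\Dp)$, and $d(z)$ for the distance from $z$ to $\Gamma$. Vectors are
identified with complex numbers, and the area element is omitted in double
integrals.

\subsection{The boundary condition}

Introduce the Cahn--Hoffman vector \cite{HC}
$$
\xi=(\gamma+i\gamma')e^{i\theta},\qquad |\xi|\leq C.
$$
Since $dz=in\,dl$, the boundary condition in (\ref{LG}) says that $f=\vp$
satisfies
\beq\label{CH}
f\,dz=d\xi\qquad\mbox{along }\Gamma.
\eeq
Let $f$ be any smooth real function on $\overline{\Dp}$ with this property, and
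let $X$ be a smooth vector field on $\overline{\Dp}$ with bounded support. We
have $fn\,dl=-i\,d\xi$. The divergence theorem and an integration by parts
along $\Gamma$ give
\beq\label{force}
\Bigl|\iint_{\Dp}(f\,{\rm div}X+X\cdot\nabla f)\Bigr|
\leq C\int_\Gamma|\p_lX|\,dl.
\eeq
The field $X$ may take quite different values on the two sides of a thin air
finger. This is how the connectedness of the bubble will be used.

Under normal motion, $dl$ changes at the relative rate $\kappa V$ and
$\dot\theta=-\p_lV$. Hence, for any smooth function $\eta$ on the plane,
\beq\label{var}
\frac{d}{dt}\int_\Gamma\eta\gamma\,dl
=\int_\Gamma(\eta\vp+\xi\cdot\nabla\eta)V\,dl.
\eeq

\subsection{The Green function}

Let $g(x,y)>0$ be the Green function of $-\Delta$ in $\Dp\cup\{\infty\}$, and
let $G=2\pi g(\cdot,\infty)$. We recall some classical estimates \cite{GM}. All
points below lie in $\Dp$ within distance $10R$ of $\Gamma$.

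Beurling's estimate says the following. If $s\leq20R$ and $u$ is harmonic in
$\Dp\cap B(x,s)$, vanishes on $\Gamma$ and satisfies $0\leq u\leq1$, then
$u(x)\leq C\sqrt{d(x)/s}$. Furthermore,
\beq\label{green}
G(x)\leq C\sqrt{\frac{d(x)}R},\qquad
g(x,y)\leq C\sqrt{\frac{d(x)}{|x-y|}},\qquad
g(x,y)\leq C\frac{\sqrt{d(x)d(y)}}{|x-y|}.
\eeq
The first two bounds follow from Koebe's growth and one-quarter theorems, after
an inversion centered at the point of $\Gamma$ farthest from $x$. The third
follows from the second by Beurling's estimate in $B(y,|x-y|/2)$.

\subsection{The total energy}

Write $\vp=\frac Q{2\pi}G+H$, where $H$ is bounded and harmonic, and put
$$
E=\int_\Gamma\gamma\,dl,\qquad {\cal D}=\iint_{\Dp}|\nabla H|^2.
$$
Since $H=\vp$ on $\Gamma$, equation (\ref{var}) with $\eta=1$ becomes
\beq\label{dE}
\dot E=QH(\infty)-{\cal D}.
\eeq
We claim that
\beq\label{Hinf}
|H(\infty)|\leq C\bigl(\sqrt{\cal D}+R^{-1}\bigr).
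\eeq
Place two points of $\Gamma$ that realize the diameter at $\pm R/2$. The bubble
then lies in $B(0,R)$, and its closure divides the strip $|{\rm Re}\,z|<R/2$
into an upper and a lower part. The upper part borders a single arc
$\Gamma_1\subset\Gamma$ running from $-R/2$ to $R/2$. Let $U$ be the portion of
the upper part below the line ${\rm Im}\,z=2R$. With $z=x+iy$, Green's formula
gives
$$
\int_{-R/2}^{R/2}H(x+2iR)\,dx=\int_{\Gamma_1}H\,dx+\iint_U\p_yH.
$$
The first term on the right is bounded by $C$ because of (\ref{CH}), and the
second by $CR\sqrt{\cal D}$. As $H$ is harmonic for $|z|>R$, including at
infinity, $|H(z)-H(\infty)|\leq C\sqrt{\cal D}$ for $|z|\geq2R$. This proves
(\ref{Hinf}).

Since $R\geq\sqrt A$, we obtain
$\dot E+\frac12{\cal D}\leq C(Q^2+\dot A/\sqrt A)$. Integration yields
\beq\label{global}
\max_{t'\leq t}L(t')+\int_0^t({\cal D}+Q^2)\,dt'\leq CW(t),
\eeq
which proves Theorem \ref{T2}(a).

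\subsection{Example: a slender finger}

The following heuristic calculation explains the exponent and is not used in
the proofs. A thin ellipse of length $R$ and area $Qt$ has tip radius
$\rho\sim Q^2t^2/R^3$, and its tips move with speed $v\sim R/t$. The theory of
dendritic growth selects tips with $\rho^2v\sim\sigma=1$ \cite{KKL}. This gives
$R^5\sim Q^4t^3$, the law of \cite{ADH}. In this regime $\rho\sim R^2/W$, which
is the scale at which the argument of Section 4 will stop.

\section{The potential near an arbitrary interface}

In this section time is fixed.

\subsection{A Poincar\'e inequality}

The usual Poincar\'e inequality has no uniform constant in $\Dp$, because the
oil may consist of many pockets joined by thin films. Condition (\ref{CH})
restores it.

\begin{lemma}\label{L1}
Let $f$ be a smooth real function on $\overline{\Dp}$ satisfying
{\rm(\ref{CH})}. If $z\in\Gamma$ and $r<R/8$, then
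\beq\label{poinc}
r^{-1}\|f\|_{B(z,r)}\leq
C\Bigl(\|\nabla f\|_{B(z,4r)}+r^{-2}|\Gamma\cap B(z,4r)|\Bigr).
\eeq
\end{lemma}

The proof uses the fact that the determinant of a divergence-free stress is a
Jacobian. The same fact underlies Serre's compensated integrability
\cite{Serre} in the plane; see also \cite{DP} for related ideas on anisotropic
surface energies. Our stress has no definite sign, so we argue directly.

\begin{proof}
By scaling, take $z=0$ and $r=1$. In this proof $B_s=B(0,s)$, the function $F$
is $f$ extended by zero to $\Dm$, and
$$
M=\|\nabla f\|_{B_4}+|\Gamma\cap B_4|.
$$
The curve $\Gamma$ leaves $B_4$, so it meets every circle $\p B_s$ with $s<4$.

{\it Step 1. One average of $F$.}
Follow $\Gamma$ from $0$ until it first reaches the boundary of the square
$|x|,|y|\leq\frac12$. After a rotation, this happens on the side $x=\frac12$.
The part of this arc after its last visit to $x=0$ cuts the strip
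$0<x<\frac12$ in two. Let $U$ be the upper part.

Fix $\beta_1\in C_c^\infty(0,\frac12)$ with integral $1$, and a smooth
$\beta_2(y)$ equal to $1$ for $y\leq1$ and to $0$ for $y\geq\frac32$. Put
$X=(0,\beta_1(x)\beta_2(y))$ in $\Dp\cap U$ and $X=0$ elsewhere in $\Dp$. This
field is smooth on $\overline{\Dp}$, because near each point of the cutting arc
the oil lies on one side only. Its divergence vanishes for $y\leq1$, and the
part of the strip above $y=1$ lies in $U$. So (\ref{force}) gives
\beq\label{avg}
\Bigl|\iint F\vartheta_0\Bigr|\leq CM,\qquad\mbox{where}\quad
\vartheta_0=-\beta_1\beta_2'\in C_c^\infty(B_2),\quad\iint\vartheta_0=1.
\eeq

{\it Step 2. A primitive of the stress.}
Let $b=(\pi\bar z)^{-1}*({\bf1}_{\Dp\cap B_4}\bar\p f)$. Then $b$ is
continuous, $\p b={\bf1}_{\Dp}\bar\p f$ in $B_4$, and
$\|b\|_{W^{1,2}(B_4)}\leq CM$. Extend $\xi$ smoothly to the plane. By
(\ref{CH}), the form ${\bf1}_{\Dp}(f\,dz-d\xi)+b\,d\bar z$ is closed in $B_4$
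in the sense of distributions, so it has a Lipschitz primitive. Adding
${\bf1}_{\Dp}\xi$ to this primitive, we get a function $p$ that is $C^1$ up to
$\Gamma$ on each side and satisfies
$$
dp=F\,dz+b\,d\bar z\quad\mbox{off }\Gamma,\qquad
p_+-p_-=\xi\quad\mbox{on }\Gamma.
$$
If $\delta_\Gamma$ denotes arc length measure, then as distributions
\beq\label{dp}
\p p=F+\tfrac12\xi\bar n\,\delta_\Gamma,\qquad
\bar\p p=b+\tfrac12\xi n\,\delta_\Gamma.
\eeq

{\it Step 3. A weak bound.}
The measure $\nu=\bar\p p$ on $B_4$ has mass at most $CM$. Write $p=P+w$, where
$P=(\pi z)^{-1}*\nu$ and $w$ is holomorphic in $B_4$. Since
$\|P\|_{L^1(B_4)}\leq CM$, the first equation in (\ref{dp}) gives
$$
\Bigl|\iint(w'-F)\vartheta\Bigr|\leq CM\|\vartheta\|_{C^1},\qquad
\vartheta\in C_c^\infty(B_4).
$$
Take for $\vartheta$ the translates of a real radial bump function. As $F$ is
real, the mean value property gives $|{\rm Im}\,w'|\leq CM$ in $B_{7/2}$. Hence
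the oscillation of $w'$ in $B_3$ is at most $CM$. Taking
$\vartheta=\vartheta_0$ and using (\ref{avg}), we get $|w'|\leq CM$ in $B_3$.

Off $\Gamma$, the function $F-w'=\p P$ is the Beurling transform of $\nu$. This
transform is of weak type $(1,1)$ \cite{AIM}, so the set where
$|F-w'|>\lambda$ has area at most $CM/\lambda$. (The inequality for $L^1$
densities extends to $\nu$ by mollification.) Consequently
\beq\label{weak}
\iint_{B_3}|F|^{1/2}\leq CM^{1/2}.
\eeq

{\it Step 4. The Jacobian of $p$.}
Fix $1\leq s<s'\leq3$ and put
$$
Y(s)=\iint_{B_s}F^2,\qquad
\Lambda=\frac{\|F\|_{L^1(B_{s'})}+M}{s'-s}.
$$
By averaging, there is a radius $\tau\in(s,\frac12(s+s'))$ such that the circle
$\p B_\tau$ is transversal to $\Gamma$, meets it in at most $C\Lambda$ points,
and satisfies $\int_{\p B_\tau}(|F|+|b|)\leq C\Lambda$. In particular
$\Lambda\geq c$. The total variation of $p$ on this circle, jumps included, is
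at most $C\Lambda$. After subtracting a constant, $|p|\leq C\Lambda$ there.

Off $\Gamma$ we have $d(\bar p\,dp)=2i(F^2-|b|^2)\,dx\wedge dy$. Apply Stokes'
formula in $B_\tau\cap\Dp$ and in $B_\tau\cap\Dm$. The circle contributes at
most $C\Lambda^2$. Along $\Gamma$ we have $dp_-=b\,d\bar z$, and the integrand
is, up to sign,
$$
\bar p_+dp_+-\bar p_-dp_-
=\bar\xi\,d\xi+d(\bar p_-\xi)+\bar\xi b\,d\bar z-\xi\bar b\,dz.
$$
The exact differential contributes at most $C\Lambda^2$. The form
$\bar\xi\,d\xi$ is a bounded function of $\theta$ times $d\theta$, so its
integral over an arc is at most $C$ times the absolute value of the net
increment of $\theta$. Each arc of $\Gamma\cap B_\tau$ can be closed up along
the circle to a Jordan curve with two corners. By the theorem of turning
tangents, the increment is at most $6\pi$ in absolute value. There are at most
$C\Lambda$ arcs, and therefore
$$
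Y(s)\leq C\Lambda^2+C\int_{\Gamma\cap B_\tau}|b|\,dl.
$$

To bound the last integral, take the real part in (\ref{dp}), which gives
$\gamma\delta_\Gamma=2\,{\rm Re}\,\p p-2F$. Test this against $\zeta|b|$, where
$\zeta$ is a cut-off equal to $1$ on $B_\tau$ and supported in $B_{s'}$, with
$|\nabla\zeta|\leq C/(s'-s)$. By (\ref{dp}) and the Sobolev inequality for
functions of bounded variation,
$\|p-p_0\|_{L^2(B_{s'})}\leq C(s'-s)\Lambda$ for some constant $p_0$. So the
integral is at most $CM\Lambda+CM\sqrt{Y(s')}$, and
\beq\label{rev}
Y(s)\leq C\Lambda^2+CM\sqrt{Y(s')}.
\eeq

{\it Step 5. Iteration.}
H\"older's inequality and (\ref{weak}) give
$\|F\|_{L^1(B_{s'})}\leq CM^{1/3}Y(s')^{1/3}$. By Young's inequality,
(\ref{rev}) then implies
$$
Y(s)\leq2^{-7}Y(s')+CM^2(s'-s)^{-6}.
$$
Iterate along the radii $3-2^{1-k}$, $k\geq0$. Since $Y(3)$ is finite, we get
$Y(1)\leq CM^2$.
\end{proof}

We use the lemma in the following form. Let $Z\subset\Gamma$ and
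$\ell\leq R/50$. Choose a maximal $\ell$-separated set of points $z_i\in Z$. Let
$\zeta$ be a function with $0\leq\zeta\leq1$ and $|\nabla\zeta|\leq1/\ell$ that
equals $1$ on the disks $B(z_i,\ell)$ and vanishes outside the disks
$B(z_i,2\ell)$. Then $\zeta=1$ on $Z$, the disks $B(z_i,8\ell)$ have bounded
overlap, and
\beq\label{collar}
\|\nabla(\zeta f)\|_{B(z_i,2\ell)}+\ell^{-1}\|\zeta f\|_{B(z_i,2\ell)}
\leq C\Bigl(\|\nabla f\|_{B(z_i,8\ell)}
+\ell^{-2}|\Gamma\cap B(z_i,8\ell)|\Bigr).
\eeq

\subsection{Beurling's estimate with surface tension}

For a disk $B$ of radius $r$, define
\beq\label{K}
K(B)=r^{-3/2}\|\vp\|_B+r^{-5/2}|\Gamma\cap B|.
\eeq
Near the tip of a slit, the first term measures the coefficient of the square
root singularity of the potential.

\begin{lemma}\label{L2}
Let $z\in\Gamma$ and $r\leq R$. Let $s$ run over the numbers $r,2r,4r,\ldots$
that are less than $2R$, and choose any $\delta_s\in(0,1]$. Then
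\beq\label{beur}
K(B(z,r))\leq\frac{CQ}{\sqrt R}
+C\sum_s\Bigl(\delta_s\,s^{-1/2}\|\nabla\vp\|_{B(z,3s)}
+\delta_s^{-7}s^{-5/2}|\Gamma\cap B(z,3s)|\Bigr).
\eeq
\end{lemma}

\begin{proof}
The length term in (\ref{K}) is bounded by the term $s=r$ of the sum. By
(\ref{green}), the part $QG/2\pi$ of $\vp$ contributes at most $CQ/\sqrt R$. We
estimate $r^{-1}\|H\|_{B(z,r)}$ by duality. It suffices to bound $|\iint Hh|$
for $h\in C_c^\infty(B(z,r)\cap\Dp)$ with $h\geq0$ and $\|h\|_{L^2}=1/r$.

Let $u\geq0$ be the Green potential of $h$, so that $-\Delta u=h$ in $\Dp$ and
$u=0$ on $\Gamma$. Use the second bound in (\ref{green}) and the
Cauchy--Schwarz inequality for $|x-z|\leq2r$, and the third bound otherwise.
This gives
\beq\label{u}
u(x)\leq C\,\frac{\sqrt{r\,d(x)}}{r+|x-z|},\qquad|x-z|\leq6R.
\eeq
Choose smooth functions $0\leq\vartheta_s\leq1$ with
$|\nabla\vartheta_s|\leq C/s$ whose sum is $1$ on $\Gamma$. Here $\vartheta_r$
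is supported in $|x-z|\leq2r$, and the other $\vartheta_s$ in
$s/2\leq|x-z|\leq2s$. By Green's formula,
\beq\label{dual}
\iint Hh=\sum_s\int_\Gamma\vartheta_s\,\vp\,\p_nu\,dl.
\eeq

Fix $s$, and put $m=\sqrt{r/s}$ and $\ell=\delta_s^4s/100$. Take the function
$\zeta$ of (\ref{collar}) for $Z=\Gamma\cap{\rm supp}\,\vartheta_s$, and let
$e=\vartheta_s\zeta\vp$. The corresponding term of (\ref{dual}) equals
\beq\label{term}
\iint_{\Dp}(eh-\nabla e\cdot\nabla u).
\eeq
Summing the squares of (\ref{collar}), we get
\beq\label{e}
\|\nabla e\|_{L^2(\Dp)}+\ell^{-1}\|e\|_{L^2(\Dp)}\leq CM_s,\qquad
M_s=\|\nabla\vp\|_{B(z,3s)}+\ell^{-2}|\Gamma\cap B(z,3s)|.
\eeq

Next we show that $u$ has little energy on the support of $e$. Let $\omega$ be
a cut-off equal to $1$ on ${\rm supp}\,\vartheta_s$, with
$|\nabla\omega|\leq C/s$, supported in $s/4\leq|x-z|\leq3s$ (in
$|x-z|\leq3r$ if $s=r$). By (\ref{u}), $u\leq Cm$ on the support of $\omega$.
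Also $\iint\omega^2h\leq Cm$, since this integral is bounded and vanishes for
$s\geq4r$. Testing $-\Delta u=h$ against $\omega^2u$ gives
$\|\omega\nabla u\|_{L^2}\leq Cm$. Testing it against $\omega^2\min(u,k)$ then
gives
$$
\iint_{\{u<k\}}\omega^2|\nabla u|^2
\leq k\iint\omega^2h+2k\|\nabla\omega\|_{L^2}\|\omega\nabla u\|_{L^2}\leq Ckm.
$$
On the support of $e$ we have $d\leq2\ell$, so $u<Cm\delta_s^2$ by (\ref{u}).
Hence the $L^2$ norm of $\nabla u$ over this set is at most $Cm\delta_s$.

Finally, $eh=0$ unless $s\leq2r$, and in that case
$|\iint eh|\leq C\ell M_s/r\leq Cm\delta_sM_s$. So (\ref{term}) is at most
$Cm\delta_sM_s$ in absolute value. Sum over $s$ and divide by $\sqrt r$.
\end{proof}

\section{The growth exponent}

Sections 4.1--4.4 prove Theorem \ref{T1}. Fix $t$ with $R(t)>2R(0)$, and write
$R=R(t)$, $W=W(t)$, $N=N_\ve(t)$. We may assume that $N$ is finite. The
constants below do not depend on $\ve$, which is chosen in Section 4.4.

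\subsection{Nested invasions}

Let $t''$ be the first time at which the diameter equals $R$, and let $t'$ be
the last earlier time at which it equals $R/2$. On $[t',t'']$ the diameter lies
between $R/2$ and $R$. Of two points that realize the diameter of
$\Gamma(t'')$, at least one, $z_0$, is at distance at least $R/4$ from
$\Dm(t')$. Thus there is an invasion $(B_0,I_0)$ with
$$
B_0=B(z_0,r_0),\qquad r_0=R/8,\qquad I_0\subset[t',t''].
$$

Let $\rho\in(0,r_0]$ be a parameter. Define radii $r_j$ by
$$
r_{j+1}=r_j/q_j,\qquad q_j=100\,(r_j/\rho)^{1/100},
$$
and let $J$ be the first index with $r_J\leq10^4\rho$. Then
$r_j\geq100^{J-j}\rho$ for $j\leq J$, the $q_j$ decrease, and
\beq\label{q}
100\leq q_J\leq C,\qquad\sum_{j\leq J}q_j^{-1}\leq C,\qquad
q_j^{74}\rho\leq Cr_j\quad(j\leq J).
\eeq

We shall construct invasions $(B_j,I_j)$ with $B_j=B(z_j,r_j)$. For each of
them we use the two slightly smaller disks
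$$
B_j'=B(z_j,r_j-r_{j+1}),\qquad B_j''=B(z_j,r_j-2r_{j+1}),
$$
and we require that
\beq\label{nest}
I_{j+1}\subset I_j,\qquad B(z_{j+1},7r_{j+1})\subset B_j''.
\eeq

Given $(B_j,I_j)$, there are at least $q_j-11$ candidates for
$(B_{j+1},I_{j+1})$ whose time intervals have disjoint interiors. Indeed, for
each integer $m$ with $10\leq m\leq q_j$, let $t_m$ be the first time in $I_j$
at which $\Gamma$ comes within distance $r_j-mr_{j+1}$ of $z_j$. Let
$w_m\in\Gamma(t_m)$ be a point at that distance. For $m\geq11$ the disk
$B(w_m,r_{j+1})$ lies in $\Dp(t_{m-1})$. Together with $[t_{m-1},t_m]$ it forms
an invasion satisfying (\ref{nest}).

To choose among the candidates, we introduce the following functions of time:
\beq\label{k}
\begin{aligned}
k_*&=R^{-1/2}\bigl(Q+\sqrt{\cal D}\bigr)+q_0^{33}R^{-5/2}W,\\
k_j&=q_j^{-3}r_j^{-1/2}\sqrt{{\cal D}_j}
+q_j^{33}r_j^{-5/2}|\Gamma\cap B_j''|.
\end{aligned}
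\eeq
Here ${\cal D}_j=\|\nabla\vp\|^2_{B_j''}$ when $\Gamma$ meets $B_j$, and
${\cal D}_j=0$ otherwise. Define a measure on $I_j$ by
\beq\label{mu}
d\mu_j=\Bigl(\frac{N^2}{\rho^2}+\rho k_*^2
+\rho\sum_{i<j}q_ik_i^2\Bigr)dt.
\eeq
The density of $\mu_{j+1}$ is defined on all of $I_j$ as soon as $B_j$ is
known. We take for $(B_{j+1},I_{j+1})$ a candidate whose time interval has the
least $\mu_{j+1}$-measure. Then
\beq\label{pigeon}
\frac{\mu_{j+1}(I_{j+1})}{r_{j+1}}
\leq\frac{q_j}{q_j-11}\cdot\frac{\mu_{j+1}(I_j)}{r_j}.
\eeq
The quantity we follow through the scales is
$$
\lambda_j=\mu_j(I_j)/r_j+\ve.
$$
It is small when the invasion is fast and weakly driven.

\subsection{The potential in the $j$-th disk}

Put $K_j=K(B_j)$ when $\Gamma$ meets $B_j$, and $K_j=0$ otherwise. We claim
that on $I_j$
\beq\label{Kj}
K_j^2\leq C\Bigl(k_*^2+\sum_{i<j}q_ik_i^2\Bigr).
\eeq
Take $z\in\Gamma\cap B_j$. Then $K_j\leq CK(B(z,2r_j))$, and we apply
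Lemma \ref{L2} with $r=2r_j$, dividing the scales $s$ into groups.

If $s\leq2r_1$, let $i$ be the largest index below $j$ with $s\leq2r_{i+1}$.
Then $s\geq r_i/q_i^2$. Since $z\in B_{i+1}$, we have $B(z,3s)\subset B_i''$ by
(\ref{nest}). Choose $\delta_s=q_i^{-4}$. Summing the geometric series, we find
that the scales with a given $i$ contribute at most $Ck_i$ to (\ref{beur}).

If $s>2r_1$, choose $\delta_s=q_0^{-4}$. By (\ref{global}), the length of
$\Gamma$ is at most $CW$. Also
$\|\nabla\vp\|_{B(z,3s)}\leq C(Q+\sqrt{\cal D})$, because $G\leq C$ in
$B(z,6R)$ and
\beq\label{Gk}
\iint_{\{0<G<k\}}|\nabla G|^2=2\pi k.
\eeq
So these scales, together with the first term of (\ref{beur}), contribute at
most $Ck_*$.

Thus $K_j\leq C(k_*+\sum_{i<j}k_i)$. The Cauchy--Schwarz inequality and
(\ref{q}) give (\ref{Kj}).

\subsection{The energy in the $j$-th disk}

We now show that
\beq\label{Ej}
E_j:=\sup_{I_j}|\Gamma\cap B_j''|+\int_{I_j}{\cal D}_j\,dt
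\ \leq\ Cq_j^3\,\frac{r_j^2}{\rho}\,\lambda_j.
\eeq
In this subsection we write $r,q$ for $r_j,q_j$.

First we bound the occupied area. Let $\psi\geq0$ be a smooth cut-off equal to
$1$ on $B_j'$ and supported in $B_j$, with second derivatives at most
$Cq^2/r^2$. Then
$$
\frac d{dt}\iint_{\Dm}\psi=\int_\Gamma\psi V\,dl
=-\iint_{\Dp}\nabla\psi\cdot\nabla\vp.
$$
This vanishes when $\Gamma$ misses $B_j$. Otherwise, (\ref{force}) with
$X=\nabla\psi$ bounds its absolute value by $Cq^2\sqrt r\,K_j$. Initially $B_j$
contains no air, and $(B_j',I_j)$ is an invasion. So (\ref{N}) gives
\beq\label{swept}
S(B_j',I_j)\leq CNq^2\sqrt r\int_{I_j}K_j\,dt+\ve r^2.
\eeq
This is the only use of (\ref{N}).

Next, let $0\leq\chi\leq1$ be a smooth cut-off equal to $1$ on $B_j''$ and
supported in $B_j'$, with $|\nabla\chi|\leq Cq/r$. Take $\eta=\chi^2$ in
(\ref{var}) and use
$$
\int_\Gamma\chi^2\vp V\,dl=-\iint_{\Dp}\nabla(\chi^2\vp)\cdot\nabla\vp
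\leq-\frac12\iint_{\Dp}\chi^2|\nabla\vp|^2+2\iint_{\Dp}\vp^2|\nabla\chi|^2.
$$
We obtain
\beq\label{local}
\frac d{dt}\int_\Gamma\chi^2\gamma\,dl+\frac12{\cal D}_j
\leq Cq^2rK_j^2+\frac{Cq}r\int_{\Gamma\cap B_j'}|V|\,dl.
\eeq
(When $\Gamma$ misses $B_j$, all terms are zero.) The integral of
$\chi^2\gamma$ vanishes at the beginning of $I_j$. Integrating (\ref{local})
and using (\ref{swept}), we get
$$
E_j\leq Cq^3\int_{I_j}\bigl(rK_j^2+Nr^{-1/2}K_j\bigr)dt+Cq\ve r.
$$
Since $r\geq\rho$, we have $Nr^{-1/2}K_j\leq N^2\rho^{-2}+\rho K_j^2$. Now
(\ref{Ej}) follows from (\ref{Kj}) and (\ref{mu}).

\subsection{Passing to the smallest scale}

Suppose that $j<J$ and $\lambda_j\leq1$. Since $N\geq1$, definition (\ref{mu})
shows that $|I_j|\leq\rho^2r_j\lambda_j$. By (\ref{k}), (\ref{Ej}) and
(\ref{q}),
\begin{align*}
\mu_{j+1}(I_j)-\mu_j(I_j)&=\rho q_j\int_{I_j}k_j^2\,dt
\leq2\rho\Bigl(q_j^{-5}r_j^{-1}E_j+q_j^{67}r_j^{-5}E_j^2\,|I_j|\Bigr)\\
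&\leq C\bigl(q_j^{-2}r_j\lambda_j+q_j^{73}\rho\lambda_j^3\bigr)
\leq Cq_j^{-1}r_j\lambda_j.
\end{align*}
Together with (\ref{pigeon}), this gives
\beq\label{step}
\lambda_{j+1}\leq(1+C/q_j)\lambda_j.
\eeq
By (\ref{q}), the product of all these factors is at most a constant
$C_*\geq1$, whatever the number of steps. So if $\lambda_0\leq1/C_*$, induction
gives $\lambda_J\leq C_*\lambda_0$.

On the other hand, at the end of $I_J$ the curve $\Gamma$ passes through $z_J$
and has diameter at least $4r_J$. Hence $E_J\geq r_J/2$. Since $q_J$ and
$r_J/\rho$ are bounded, (\ref{Ej}) forces $\lambda_J\geq c$. We conclude that
$\lambda_0\geq c_0$ in all cases, where $c_0>0$ depends only on $\gamma$. We now
fix $\ve=c_0/2$, and obtain
$$
\mu_0(I_0)\geq c_0R/16\qquad\mbox{for every }\rho\in(0,R/8].
$$

It remains to bound $\mu_0(I_0)$ from above. By (\ref{global}) and the bound
$q_0^{66}\rho\leq CR$,
$$
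\frac{c_0R}{16}\leq\frac{N^2t}{\rho^2}+\frac{C\rho W}R+\frac{CW^2t}{R^4}.
$$
Choose $\rho=c_1R^2/W$. Since $R\leq L\leq CW$, a small constant $c_1$ ensures
that $\rho\leq R/8$ and that the middle term is at most $c_0R/32$. Then
$R\leq CN^2W^2t/R^4$, which is (\ref{main}) for $\sigma=1$. This completes the
proof of Theorem \ref{T1}.

\medskip

\noindent
{\bf Remark.} Inequality (\ref{N}) was needed only for disks of radius at least
$\rho/2$. For growth at the rate $t^{3/5}$ this radius is of order $t^{1/5}$.
The behaviour of the ratio $S/a$ in smaller disks is irrelevant.

\subsection{The bound without $N$}

Here we prove Theorem \ref{T2}(b). Measuring length in units of $\sigma/Q$ and
time in units of $\sigma^2/Q^3$, we may take $Q=\sigma=1$.

At a fixed time, let $0<\delta\leq1/10$ and $\ell=\delta^2R$. Take the function
$\zeta$ of (\ref{collar}) for $Z=\Gamma$. Then
$$
2\pi H(\infty)=\int_\Gamma H\,\p_nG\,dl
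=-\iint_{\Dp}\nabla(\zeta H)\cdot\nabla G.
$$
By (\ref{green}), $G\leq C\delta$ in each disk $B(z_i,4\ell)$. Caccioppoli's
inequality and (\ref{Gk}) give, respectively,
$$
\|\nabla G\|_{B(z_i,2\ell)}\leq C\delta,\qquad
\sum_i\|\nabla G\|^2_{B(z_i,2\ell)}\leq C\delta.
$$
Apply (\ref{collar}) with $f=H$. We use the first of these bounds for the length
terms and the second for the gradient terms, and get
$$
|H(\infty)|\leq C\sqrt{\delta{\cal D}}+\frac{CL}{\delta^3R^2}.
$$
Therefore (\ref{dE}) implies
\beq\label{dE2}
\dot E\leq C\delta+\frac{CE}{\delta^3R^2}.
\eeq

Suppose that $R(t)\geq\Lambda t^{4/5}$ for all large $t$, and take
$\delta=t^{-1/5}$. If $\Lambda$ is large, (\ref{dE2}) gives
$\dot E\leq Ct^{-1/5}+E/(2t)$. Hence $E\leq Ct^{4/5}+O(t^{1/2})$, with $C$
independent of $\Lambda$. Since $R\leq CE$, this is impossible once $\Lambda$
exceeds a constant depending only on $\gamma$. Restoring the units proves
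Theorem \ref{T2}(b).

\section{Conclusion}

The selection rule $\rho^2v\sim\sigma$ comes from a delicate analysis of smooth
steady tips. We have shown that the upper bound on growth which it predicts
follows from the balance of forces and energy, for interfaces of any shape, up
to the factor $N_\ve^{2/5}$.

Three limitations should be kept in mind. First, the estimates apply as long as
the solution stays smooth, and we prove nothing about its lifetime. Second, the
evidence that the exponent $3/5$ is attained \cite{ADH,IM} is asymptotic,
numerical and experimental, and we do not construct such a solution. Third, we do
not know whether $N_\ve$ can be removed from (\ref{main}). It enters only
through the last term of (\ref{local}), the surface energy carried into a disk
by the motion of the interface. A very thin film of oil can move fast at little
viscous cost, so this term is not directly controlled by the dissipation. A
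suitable bound on it would give the exponent $3/5$ for all smooth solutions.

\begin{thebibliography}{99}

\bibitem{ST} P.~G.~Saffman and G.~I.~Taylor, {\it The penetration of a fluid
into a porous medium or Hele-Shaw cell containing a more viscous liquid},
Proc. Roy. Soc. A {\bf 245} (1958) 312--329.

\bibitem{Rich} S.~Richardson, {\it Hele-Shaw flows with a free boundary produced
by the injection of fluid into a narrow channel}, J. Fluid Mech. {\bf 56} (1972)
609--618.

\bibitem{MWZ} M.~Mineev-Weinstein, P.~Wiegmann and A.~Zabrodin, {\it Integrable
structure of interface dynamics}, Phys. Rev. Lett. {\bf 84} (2000) 5106--5109.

\bibitem{Z} A.~Zabrodin, {\it Laplacian growth in a channel and Hurwitz
numbers}, J. Phys. A {\bf 46} (2013) 185203.

\bibitem{Kesten} H.~Kesten, {\it How long are the arms in DLA?}, J. Phys. A
{\bf 20} (1987) L29--L33.

\bibitem{DJ} A.~Dembo and M.~Junge, {\it Diffusion-limited aggregation:
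boundary, vacancies, and shape exclusion}, arXiv:2610.37625.

\bibitem{CM} L.~Carleson and N.~Makarov, {\it Aggregation in the plane and
Loewner's equation}, Commun. Math. Phys. {\bf 216} (2001) 583--607.

\bibitem{ES} J.~Escher and G.~Simonett, {\it Classical solutions for Hele-Shaw
models with surface tension}, Adv. Differential Equations {\bf 2} (1997)
619--642.

\bibitem{CP} P.~Constantin and M.~Pugh, {\it Global solutions for small data to
the Hele-Shaw problem}, Nonlinearity {\bf 6} (1993) 393--415.

\bibitem{YT} J.~Ye and S.~Tanveer, {\it Global existence for a translating
near-circular Hele-Shaw bubble with surface tension}, arXiv:0907.2054.

\bibitem{XT} X.~Xie and S.~Tanveer, {\it Rigorous results in steady finger
selection in viscous fingering}, Arch. Ration. Mech. Anal. {\bf 166} (2003)
219--286.

\bibitem{ADH} R.~Almgren, W.-S.~Dai and V.~Hakim, {\it Scaling behavior in
anisotropic Hele-Shaw flow}, Phys. Rev. Lett. {\bf 71} (1993) 3461--3464.

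\bibitem{IM} J.~Ign\'es-Mullol and J.~V.~Maher, {\it Experiments on anisotropic
radial viscous fingering}, Phys. Rev. E {\bf 53} (1996) 3788--3793.

\bibitem{PS} O.~Praud and H.~L.~Swinney, {\it Fractal dimension and unscreened
angles measured for radial viscous fingering}, Phys. Rev. E {\bf 72} (2005)
011406.

\bibitem{LLFP} S.~Li, J.~S.~Lowengrub, J.~Fontana and P.~Palffy-Muhoray,
{\it Control of viscous fingering patterns in a radial Hele-Shaw cell},
Phys. Rev. Lett. {\bf 102} (2009) 174501.

\bibitem{Griffith} A.~A.~Griffith, {\it The phenomena of rupture and flow in
solids}, Phil. Trans. Roy. Soc. A {\bf 221} (1921) 163--198.

\bibitem{HC} D.~W.~Hoffman and J.~W.~Cahn, {\it A vector thermodynamics for
anisotropic surfaces I}, Surface Science {\bf 31} (1972) 368--388.

\bibitem{GM} J.~B.~Garnett and D.~E.~Marshall, {\it Harmonic Measure},
Cambridge University Press, 2005.

\bibitem{KKL} D.~A.~Kessler, J.~Koplik and H.~Levine, {\it Pattern selection in
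fingered growth phenomena}, Adv. Phys. {\bf 37} (1988) 255--339.

\bibitem{Serre} D.~Serre, {\it Divergence-free positive symmetric tensors and
fluid dynamics}, Ann. Inst. H. Poincar\'e C {\bf 35} (2018) 1209--1234.

\bibitem{DP} G.~De Philippis and A.~Pigati, {\it Michael--Simon inequality for
anisotropic energies close to the area via multilinear Kakeya-type bounds},
arXiv:2601.10647.

\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, {\it Elliptic Partial
Differential Equations and Quasiconformal Mappings in the Plane}, Princeton
University Press, 2009, Chapter 4.

\end{thebibliography}

\end{document}
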